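\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Stable rank 3 bundles on $\mathbb{P}^4$]{Asymptotic range of the Chern classes of stable rank 3 vector bundles on $\mathbb{P}^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic range of the Chern classes of stable rank 3 vector bundles on $\mathbb{P}^4$. Every pair $(c_2,c_3)$ with $c_2$ large and $|c_3|/c_2^2$ small is approximated by the Chern classes of such a bundle with $c_1=0$. In particular, the closed cone spanned by the Chern classes is cut out by the Bogomolov inequality alone. We also find stable bundles with $c_1=0$ and $c_3=(c_2+1)^2/6$ for every positive $c_2\equiv 5 \pmod{12}$, so the quadratic bound for $c_3$ known on $\mathbb{P}^3$ has the right order on $\mathbb{P}^4$. All these bundles are obtained by elementary transformations along multiple hyperplanes.
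\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$, and stability always means slope stability. Chern classes on $\PP^n$ are regarded as integers, and $h$ denotes the hyperplane class. For a rank-3 bundle $E$ with Chern classes $c_1,c_2,c_3$ put
\begin{equation}\label{pq}
p(E)=c_2-\frac{c_1^2}{3}, \qquad q(E)=c_3-\frac{c_1c_2}{3}+\frac{2c_1^3}{27}.
\end{equation}
These numbers do not change under twisting, and they are equal to $c_2$ and $c_3$ when $c_1=0$. Dualizing changes the sign of $q$. Pulling back by an endomorphism of $\PP^n$ given by forms of degree $N$ replaces $(p,q)$ by $(N^2p,N^3q)$.

The problem of finding the possible Chern classes of stable bundles on $\PP^n$ is classical (see \cite{Har}). It was solved on $\PP^2$ in \cite{DLP}; for rank 3 on $\PP^3$ see \cite{EHV, Co, MR}. When the rank is at least the dimension, stable bundles with large $c_2$ can be produced by general position arguments \cite{Mar1}. These arguments fail for rank 3 on $\PP^4$, because a general construction gives a sheaf with finitely many singular points.

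Two inequalities are known for a stable rank-3 bundle on $\PP^4$ with $c_1=0$:
\begin{equation}\label{known}
c_2\geq 0, \qquad |c_3|\leq c_2^2+c_2 .
\end{equation}
The first is the Bogomolov inequality. The second holds for semistable rank-3 bundles with $c_1=0$ on $\PP^3$ \cite[\S 4]{EHV}. It carries over to $\PP^4$ because a semistable bundle of rank less than the dimension stays semistable on a general hyperplane \cite{Mar2}.

On the existence side there are several special constructions. These are the Tango bundle \cite{Ta} and its generalizations \cite{BFL}, the restrictions of the Horrocks bundle on $\PP^5$ and of its weighted versions \cite{Hor, AO}, the Sasakura bundle \cite{ADS}, and the bundles of Mohan Kumar, Peterson and Rao \cite{KPR}. As far as we know, it was an open question how much of the region (\ref{known}) is occupied by stable bundles. For instance, one could ask whether the small rank forces a further homogeneous restriction on the ratio $c_3/c_2^{3/2}$.

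In this paper we settle the asymptotic form of the problem. We show that every point $(p,q)$ with $p$ large and $|q|/p^2$ small is close, in the relative sense, to the pair $(c_2,c_3)$ of a stable rank-3 bundle with $c_1=0$. We also show that $|c_3|$ can exceed $c_2^2/6$ for arbitrarily large $c_2$ (Theorem \ref{main}). Thus the closure of the set of all points $(p(E)/N^2,\,q(E)/N^3)$ is the whole half-plane $p\geq 0$, and the exponent 2 in (\ref{known}) cannot be lowered. A version of the first statement holds on every polarized fourfold (Theorem \ref{fourfold}). We do not obtain the exact list of Chern classes, which remains unknown.

Our tool is the following operation (see \cite{Mar3}).

\begin{Definition}
Let $F$ be a vector bundle on a smooth variety, $D$ an effective divisor, and $Q$ a locally free $\OO_D$-module which is a quotient of $F$. The kernel of $F\twoheadrightarrow Q$ is called the elementary transform of $F$ along $Q$. It is again a vector bundle.
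\end{Definition}

The closest earlier work is \cite{KPR}, and our first step is the method of that paper. An alternating $4\times4$ matrix with vanishing Pfaffian defines a rank-2 bundle on a multiple hyperplane. The corresponding elementary transform has rank 4, and a rank-3 bundle is extracted from it. We claim no novelty for this step or for the type of binomial identity used in it, and some of our bundles may be among the examples of \cite{KPR}. What we add is a stability criterion, a choice of degrees which makes $|q|/p^{3/2}$ dense in $[7/6^{3/2},\infty)$, and a second elementary transformation which fills the remaining interval $[0,7/6^{3/2}]$ while preserving stability.

Section 2 describes the rank-2 bundles on multiple hyperplanes. In Section 3 we construct the rank-3 bundles, compute their Chern classes and prove that they are stable. The main results are stated and proved in Section 4.

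\section{Rank-2 bundles on multiple hyperplanes}

Let $R=\mathbb{C}[z_1,z_2,z_3,z_4]$, $\PP^4=\operatorname{Proj}R[z_0]$ and $\OO=\OO_{\PP^4}$.

\begin{Definition}
A quadruple $(a,b,i,j)$ of positive integers is called admissible if $b\leq a<2b$ and $j\leq i\leq 2j$.
\end{Definition}

\noindent Fix an admissible quadruple and put
$$
k=i+j, \qquad x_1=z_1^a, \quad x_2=z_2^a, \quad y_1=z_3^b, \quad y_2=z_4^b .
$$
The form $(x_1y_1)^k+(x_2y_2)^k$ is the product of the $k$ factors $x_1y_1-\zeta x_2y_2$ with $\zeta^k=-1$. Let $A$ be the product of $i$ of these factors, and let $-B$ be the product of the other $j$. Consider the vectors
$$
\sigma=(x_1^k,\ x_2^k,\ A), \qquad \tau=(y_1^k,\ y_2^k,\ B)
$$
in $R^3$. We use the usual scalar and vector products on $R^3$. By construction
\begin{equation}\label{orth}
\sigma\cdot\tau=0,
\end{equation}
and the only common zero of $\sigma$ and $\tau$ in $\PP^4$ is the point $o=(1:0:0:0:0)$.

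We have $\deg\tau_\nu=t_\nu$ and $\deg\sigma_\nu=K-t_\nu$, where
$$
K=k(a+b), \qquad t_1=t_2=kb, \qquad t_3=j(a+b).
$$
Put also
$$
d=t_1+t_2+t_3-K, \qquad w_\nu=t_\nu-d \quad (\nu=1,2,3).
$$
Admissibility means that
\begin{equation}\label{ineq1}
K/3<t_1=t_2\leq K/2, \qquad K/3\leq t_3\leq K/2 .
\end{equation}
Since $w_1=w_2=K-t_1-t_3$ and $w_3=K-2t_1$, it implies
\begin{equation}\label{ineq2}
0<d\leq K/2, \qquad 0\leq w_\nu<K/3 .
\end{equation}

\begin{Lemma}\label{syzygy}
Let $v_0\in R$ be homogeneous and let $v'\in R^3$.

\noindent\emph{(a)} If $v_0\tau+\sigma\times v'=0$ and $\deg v_0<\min_\nu\deg\sigma_\nu$, then $v_0=0$ and $v'\in R\sigma$.

\noindent\emph{(b)} If $v_0\sigma+\tau\times v'=0$ and $\deg v_0<\min_\nu\deg\tau_\nu$, then $v_0=0$ and $v'\in R\tau$.
\end{Lemma}

\noindent\textit{Proof:} The two statements are symmetric, and we prove (a). Consider the ideal $J=(A)+(x_1,x_2)^k$ of the polynomial ring $P=\mathbb{C}[x_1,x_2,y_1,y_2]$. It is homogeneous for the degree in $x_1,x_2$. In degrees less than $k$ it coincides with $(A)$, and in the other degrees it coincides with $P$. Since $y_1$ is prime to $A$, it follows that $y_1$ is not a zero divisor on $P/J$. The ring $R$ is free over $P$, so $y_1$ is not a zero divisor on $R/JR$ either.

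All entries of $\sigma$ lie in $J$. Hence the first component of our equation gives $v_0y_1^k\in JR$, and therefore $v_0\in JR$. But $JR$ is generated by forms of degrees $\deg\sigma_1$ and $\deg\sigma_3$, so $v_0=0$. Then $\sigma\times v'=0$, that is, $v'=f\sigma$ for a rational function $f$. As $\sigma_1$ and $\sigma_2$ are coprime, $f$ belongs to $R$.
\hfill$\Box$

\vspace{3mm}

Now put $t=z_0^d$ and let $D\subset\PP^4$ be the multiple hyperplane $t=0$. It does not contain $o$. Consider the split bundle
$$
V=\OO\oplus\OO(-w_1)\oplus\OO(-w_2)\oplus\OO(-w_3).
$$
We write its local sections as $v=(v_0,v')$ with $v'=(v_1,v_2,v_3)$, and we put $e_0=(1,0)$. The formula
$$
\omega(v,u)=v_0\,(\tau\cdot u')-u_0\,(\tau\cdot v')+\sigma\cdot(v'\times u')
$$
defines an alternating form on $V$ with values in $\OO(d)$. The associated morphism is
\begin{equation}\label{omega}
\widehat\omega: V\longrightarrow V^\vee(d), \qquad \widehat\omega(v)=\omega(v,-)=(-\tau\cdot v',\ v_0\tau+\sigma\times v').
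\end{equation}

\begin{Lemma}\label{ranktwo}
On $\PP^4\setminus\{o\}$ the kernel and the image of $\widehat\omega$ are subbundles of rank $2$. The bundle $Q=(\operatorname{im}\widehat\omega)|_D$ on $D$ satisfies
$$
Q\simeq \mathcal{H}om_{\OO_D}(Q,\OO_D(d)), \qquad \mathrm{H}^0(Q(-m))=0 \ \text{ for all } m>0 .
$$
\end{Lemma}

\noindent\textit{Proof:} Near a point different from $o$ some entry of the matrix of $\omega$ is a unit. So $V$ is locally the orthogonal sum of a hyperbolic plane and a bundle of rank 2. The Pfaffian of $\omega$ is $\sigma\cdot\tau=0$, so $\omega$ vanishes on the second summand. This proves the first statement. It also shows that $\omega$ induces a perfect pairing on $V/\ker\widehat\omega\simeq\operatorname{im}\widehat\omega$, which gives the isomorphism.

If $(\lambda_0,\lambda')=\widehat\omega(v)$, then by (\ref{orth}) and (\ref{omega}) we have $\tau\times\lambda'=(\tau\cdot v')\,\sigma=-\lambda_0\sigma$. Hence a global section of $Q(-m)\subset V^\vee(d-m)|_D$ is given by forms $\lambda_0,\lambda_1,\lambda_2,\lambda_3\in R[z_0]/(z_0^d)$ such that
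$$
\lambda_0\sigma+\tau\times\lambda'=0, \qquad \deg\lambda_0=d-m, \qquad \deg\lambda_\nu=t_\nu-m .
$$
Since $\sigma$ and $\tau$ do not involve $z_0$, the coefficients $\lambda^{(l)}$ of the powers $z_0^l$, $0\leq l<d$, satisfy the same equation over $R$. By (\ref{ineq2}) we have $d-m-l<d\leq t_\nu$ for all $\nu$. So Lemma \ref{syzygy}(b) gives $\lambda^{(l)}=(0,f\tau)$, where $f\in R$ has degree $-m-l<0$. Therefore $\lambda=0$.
\hfill$\Box$

\section{Construction of bundles}

Let $G$ be the elementary transform of $V$ along $Q$:
\begin{equation}\label{G}
0\longrightarrow G\longrightarrow V\longrightarrow Q\longrightarrow 0 .
\end{equation}
It is a bundle of rank 4 on $\PP^4$, whose local sections are those $v$ for which $\widehat\omega(v)$ is divisible by $t$. By Lemma \ref{ranktwo} we have $\mathcal{E}xt^1(Q,\OO)\simeq\mathcal{H}om_{\OO_D}(Q,\OO_D(d))\simeq Q$. So the dual of (\ref{G}) is an exact sequence
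\begin{equation}\label{Gdual}
0\longrightarrow V^\vee\longrightarrow G^\vee\longrightarrow Q\longrightarrow 0 .
\end{equation}
Define a morphism
$$
\varphi: G\longrightarrow\OO, \qquad \varphi(v)=v_0+\frac{\omega(e_0,v)}{t}=v_0+\frac{\tau\cdot v'}{t},
$$
and put $E=E(a,b,i,j)=\ker\varphi$.

\begin{Lemma}\label{bundle}
The morphism $\varphi$ is surjective, so $E$ is a vector bundle of rank $3$. We have $c_1(E)=-K$ and, with $S=2w_1^2+w_3^2$,
\begin{equation}\label{chern}
p(E)=\frac{K^2-3S}{6}, \qquad q(E)=\frac{w_3^2\,(4w_1^2-w_3^2)}{8K}+\frac{KS}{12}-\frac{7K^3}{216}.
\end{equation}
\end{Lemma}

\noindent\textit{Proof:} Outside $D$ we have $G=V$ and $\varphi(e_0)=1$. Let $z$ be a point of $D$. If $\widehat\omega(e_0)$ does not vanish at $z$, choose a local section $u$ of $V$ such that $\omega(e_0,u)$ does not vanish at $z$. In a local trivialization of $\OO(d)$ the section $tu$ belongs to $G$, and $\varphi(tu)=tu_0+\omega(e_0,u)$ is a unit at $z$. If $\widehat\omega(e_0)$ vanishes at $z$, then by Lemma \ref{ranktwo} there is a local section $v$ of $\ker\widehat\omega\subset G$ whose value in the fiber of $V$ at $z$ is $e_0$. Then $\varphi(v)=v_0$ is a unit at $z$. Thus we have an exact sequence of vector bundles
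\begin{equation}\label{E}
0\longrightarrow E\longrightarrow G\overset{\varphi}{\longrightarrow}\OO\longrightarrow 0 .
\end{equation}

From (\ref{G}) and (\ref{E}) we get $c_1(E)=-(w_1+w_2+w_3)-2d=-K$. The sheaf $Q$ enters (\ref{G}) and (\ref{Gdual}) with opposite signs in the Grothendieck group, so
$$
c(E)\,c(E^\vee)=c(V)\,c(V^\vee)=(1-w_1^2h^2)^2(1-w_3^2h^2) \quad \text{in } \mathbb{Z}[h]/(h^5).
$$
Put $T=w_1^4+2w_1^2w_3^2$. Since $c_4(E)=0$, the coefficients of $h^2$ and $h^4$ give $2c_2-c_1^2=-S$ and $c_2^2-2c_1c_3=T$. Hence
\begin{equation}\label{c2c3}
c_2(E)=\frac{K^2-S}{2}, \qquad c_3(E)=\frac{4T-(K^2-S)^2}{8K}.
\end{equation}
It remains to substitute these values into (\ref{pq}) and to note that $4T-S^2=w_3^2(4w_1^2-w_3^2)$.
\hfill$\Box$

\vspace{3mm}

We will check stability in the following standard way. A saturated rank-1 subsheaf of a bundle on $\PP^4$ is a line bundle, and a torsion-free rank-1 quotient embeds in a line bundle of the same degree. Therefore a rank-3 bundle $F$ of slope $\mu$ is stable if and only if
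\begin{equation}\label{criterion}
\mathrm{H}^0(F(m))=0 \ \text{ for } m\leq-\mu, \qquad \mathrm{H}^0(F^\vee(-m))=0 \ \text{ for } m\geq-\mu .
\end{equation}

\begin{Lemma}\label{stable}
For every admissible quadruple we have

\noindent\emph{(a)} $\mathrm{H}^0(E(m))=0$ for $m\leq K/3$;

\noindent\emph{(b)} $\mathrm{H}^0(E^\vee(-m))=0$ for $m>\max_\nu w_\nu$.

\noindent In particular, $E$ is stable.
\end{Lemma}

\noindent\textit{Proof:} (a) A section $v$ of $E(m)\subset V(m)$ is given by forms $v_0,v_1,v_2,v_3\in R[z_0]$ with $\deg v_0=m$ and $\deg v_\nu=m-w_\nu$. Write $v=\sum_l z_0^l\,v^{(l)}$ with $v^{(l)}\in R^4$. As $\widehat\omega(v)$ is divisible by $z_0^d$, we have $\widehat\omega(v^{(l)})=0$ for $l<d$. By (\ref{ineq1}),
$$
m-l\leq K/3<K/2\leq\deg\sigma_\nu \quad \text{for all } \nu .
$$
So Lemma \ref{syzygy}(a) gives $v^{(l)}=(0,f\sigma)$ for $l<d$. The degree of $f$ is $m-l-w_\nu-(K-t_\nu)=m-l+d-K$, which is negative by (\ref{ineq2}). Hence $v^{(l)}=0$ for $l<d$.

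This means that $v=tu$, where $\deg u_\nu=m-t_\nu$ for $\nu=1,2,3$. By (\ref{ineq1}) we get $u_1=u_2=0$, and $u_3$ is a constant. The equation $\varphi(v)=0$ now reads $z_0^du_0+Bu_3=0$. Setting $z_0=0$ we find $u_3=0$, and then $u_0=0$.

(b) Note that $m>0$ by (\ref{ineq2}). Clearly $\mathrm{H}^0(V^\vee(-m))=0$, and $\mathrm{H}^0(Q(-m))=0$ by Lemma \ref{ranktwo}. So (\ref{Gdual}) gives $\mathrm{H}^0(G^\vee(-m))=0$. Since $\mathrm{H}^1(\OO(-m))=0$, the statement follows from the dual of (\ref{E}).

Finally, $E$ has slope $-K/3$ and $w_\nu<K/3$ for all $\nu$. Hence (a) and (b) imply (\ref{criterion}).
\hfill$\Box$

\vspace{3mm}

We also need stable bundles for which $|q|$ is small compared with $p^{3/2}$. They are obtained from $E(a,a,1,1)$ by a second elementary transformation, along a smaller multiple of the same hyperplane.

\begin{Lemma}\label{second}
Let $a>e\geq0$ be integers and $d=2a$. There is a stable rank-$3$ bundle $E'=E'(a,e)$ on $\PP^4$ with
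\begin{equation}\label{chern2}
c(E')=\big(1-(d-e)h\big)\big(1-dh+d^2h^2\big).
\end{equation}
\end{Lemma}

\noindent\textit{Proof:} Let $E=E(a,a,1,1)$. For this quadruple the number $d$ of Section 2 is equal to $2a$, and $K=2d$, $t_\nu=d$, $w_\nu=0$. By (\ref{c2c3}),
$$
c(E)=1-2dh+2d^2h^2-d^3h^3=(1-dh)(1-dh+d^2h^2).
$$
For $e=0$ we take $E'=E$, so assume that $e>0$.

Consider the section $s=(t,\sigma)$ of $V(d)$. By (\ref{orth}) and (\ref{omega}) we have $\widehat\omega(s)=(0,t\tau)$. So $s$ is a section of $G(d)$, and $\varphi(s)=t$. The morphism
$$
G\longrightarrow V\oplus V^\vee, \qquad v\mapsto\big(v,\ \widehat\omega(v)/t\big)
$$
sends $s$ to $(t,\sigma,0,\tau)$, which vanishes nowhere. Hence $s$ vanishes nowhere as a section of $G(d)$.

Let $D_e\subset D$ be the divisor $z_0^e=0$. The sequence (\ref{E}) stays exact on $D_e$, and $\varphi(s)$ vanishes there. So $s$ restricts to a nowhere vanishing section of $E(d)|_{D_e}$, that is, to a surjection $E^\vee\twoheadrightarrow\OO_{D_e}(d)$. Let $E'$ be the dual of the corresponding elementary transform. Then $E'^\vee\subset E^\vee$, and there is an exact sequence
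\begin{equation}\label{Eprime}
0\longrightarrow E\longrightarrow E'\longrightarrow\OO_{D_e}(e-d)\longrightarrow 0 .
\end{equation}
The last term has total Chern class $(1-(d-e)h)/(1-dh)$, which gives (\ref{chern2}).

The slope of $E'$ is $-(2d-e)/3$. If $m\leq(2d-e)/3$, then $m\leq K/3$ and $m+e-d\leq(2e-d)/3<0$. So $\mathrm{H}^0(E'(m))=0$ by (\ref{Eprime}) and Lemma \ref{stable}(a). If $m\geq(2d-e)/3$, then $m>0=\max_\nu w_\nu$. So $\mathrm{H}^0(E'^\vee(-m))\subset\mathrm{H}^0(E^\vee(-m))=0$ by Lemma \ref{stable}(b). Thus $E'$ satisfies (\ref{criterion}).
\hfill$\Box$

\begin{Remark}
\emph{The quadratic factor in (\ref{chern2}) is, up to scaling, the Chern polynomial of the Cayley bundle on the five-dimensional quadric \cite{Ot}. In the limiting case $e=a$ the formula gives $(p,q)=(3a^2,0)$, as for the pullbacks of the Horrocks bundle \cite{Hor}.}
\end{Remark}

Denote by $\mathcal{S}$ the set of all bundles $E(a,b,i,j)$ and $E'(a,e)$ together with their duals. All of them are stable, and all have $p>0$ by (\ref{ineq2}), (\ref{chern}) and (\ref{chern2}). For $F\in\mathcal{S}$ and a positive integer $N$, let $F^{[N]}\in\mathcal{S}$ be the bundle obtained by multiplying the parameters $a,b,e$ by $N$. The same formulas show that
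\begin{equation}\label{scaling}
c_1(F^{[N]})=Nc_1(F), \qquad p(F^{[N]})=N^2p(F), \qquad q(F^{[N]})=N^3q(F).
\end{equation}
In particular, if $N$ is divisible by 3, then $F^{[N]}$ has a twist with $c_1=0$. Put
$$
\rho(F)=q(F)/p(F)^{3/2}.
$$

\begin{Lemma}\label{dense}
Let $\gamma$ be a positive rational number. The numbers $\rho(F)$, where $F\in\mathcal{S}$ and $p(F)/\gamma$ is the square of a rational number, are dense in $\mathbb{R}$.
\end{Lemma}

\noindent\textit{Proof:} Let $\alpha\in[0,1)$ be rational. Choose positive integers $i,j$ with $i/j=(3+\alpha)/(3-\alpha)$. Then $j\leq i<2j$, so the quadruple $(i,j,i,j)$ is admissible. For this quadruple
$$
K=k^2, \qquad t_1=t_2=t_3=kj, \qquad w_1=w_2=w_3=k(i-j)=\alpha K/3 .
$$
By (\ref{chern}) the bundle $E(i,j,i,j)$ has
$$
p=\frac{K^2(1-\alpha^2)}{6}, \qquad q=-\frac{K^3(1-\alpha^2)(7+\alpha^2)}{216}, \qquad -\rho=\frac{7+\alpha^2}{6^{3/2}\sqrt{1-\alpha^2}} .
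$$
The last function maps $[0,1)$ continuously onto $[7/6^{3/2},\infty)$.

Next, let $\beta\in(0,1]$ be rational. Choose integers $a>e\geq0$ with $\beta=1-e/a$. By (\ref{chern2}) the bundle $E'(a,e)$ has
$$
p=\frac{d^2(9-\beta^2)}{12}, \qquad q=-\frac{d^3\beta(27+\beta^2)}{108}, \qquad -\rho=\frac{2\beta(27+\beta^2)}{3^{3/2}(9-\beta^2)^{3/2}} .
$$
The last function maps $(0,1]$ continuously onto $(0,7/6^{3/2}]$.

In the two cases $p/\gamma$ is a square exactly when there is a rational $r$ with $\alpha^2+6\gamma r^2=1$, respectively $\beta^2+12\gamma r^2=9$. Each of these ellipses has a rational point with $r=0$, so its rational points are dense in its real points. This gives a dense set of negative values of $\rho$. The dual bundles give the positive values.
\hfill$\Box$

\section{Range of the Chern classes}

\begin{Theorem}\label{main}
\emph{(a)} For every $n\geq1$ there are stable rank-$3$ vector bundles on $\PP^4$ with
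$$
c_1=0, \qquad c_2=12n-7, \qquad c_3=\pm\frac{(c_2+1)^2}{6}.
$$

\noindent\emph{(b)} For every $\varepsilon>0$ there is a constant $C$ with the following property. For all real numbers $p,q$ with $p\geq C$ and $|q|\leq p^2/C$ there is a stable rank-$3$ vector bundle on $\PP^4$ with
$$
c_1=0, \qquad |c_2-p|\leq\varepsilon p, \qquad |c_3-q|\leq\varepsilon\,\big(|q|+p^{3/2}\big).
$$

\noindent\emph{(c)} Let $E$ run over the stable rank-$3$ vector bundles on $\PP^4$ and $N$ over the positive integers. Then the closure in $\mathbb{R}^2$ of the set of points $\big(p(E)/N^2,\ q(E)/N^3\big)$ is the half-plane $p\geq0$.
\end{Theorem}

\noindent\textit{Proof:} (a) The quadruple $(2n-1,n,2,1)$ is admissible, so $F_n=E(2n-1,n,2,1)$ is stable by Lemma \ref{stable}. Writing $g=3n-1$, we have
$$
K=3g, \qquad d=2, \qquad w_1=w_2=g-1, \qquad w_3=g-2, \qquad S=3g^2-8g+6 .
$$
The formulas (\ref{chern}) give $p(F_n)=4g-3=12n-7$ and
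$$
q(F_n)=\frac{(g-2)^2(3g-4)}{24}+\frac{g(3g^2-8g+6)}{4}-\frac{7g^3}{8}=-\frac{2(2g-1)^2}{3}=-\frac{(p(F_n)+1)^2}{6}.
$$
Since $c_1(F_n)=-3g$, the bundle $F_n(g)$ and its dual have the required Chern classes.

(b) By duality we may assume that $q\geq0$. Put $\delta=\min(\varepsilon/15,\,1)$. We claim that there is a constant $M$ such that for every real $\rho\geq0$ some $F\in\mathcal{S}$ satisfies
\begin{equation}\label{net}
|\rho(F)-\rho|\leq\delta(1+\rho), \qquad \sqrt{p(F)}\leq M(1+\rho).
\end{equation}
Indeed, put $p_n=12n-7$ and $\rho_n=\rho(F_n^\vee)=(p_n+1)^2/(6p_n^{3/2})$. Then $\rho_n\geq\sqrt{p_n}/6$ and $\rho_{n+1}/\rho_n\to1$. Choose $n_0$ such that $\rho_{n+1}\leq(1+\delta)\rho_n$ for all $n\geq n_0$. If $\rho\geq\rho_{n_0}$, take the largest $n$ with $\rho_n\leq\rho$. Then $\rho-\rho_n\leq\delta\rho$ and $\sqrt{p_n}\leq6\rho$, so $F=F_n^\vee$ satisfies (\ref{net}) for any $M\geq6$. On the other hand, by Lemma \ref{dense} there are finitely many bundles in $\mathcal{S}$ whose values $\rho(F)$ come within $\delta$ of every point of $[0,\rho_{n_0}]$. Taking $M$ larger than $\sqrt{p(F)}$ for each of them, we obtain the claim.

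Now apply (\ref{net}) to $\rho=q/p^{3/2}$ and put $r=\sqrt{p/p(F)}$. Then
$$
\frac1r\leq\frac{M(1+\rho)}{\sqrt p}=M\Big(\frac{1}{\sqrt p}+\frac{q}{p^2}\Big)\leq M\Big(\frac{1}{\sqrt C}+\frac1C\Big).
$$
We choose $C$ so large that the right hand side is at most $\delta/3$. Let $N$ be the least multiple of 3 with $N\geq r$. Then $N=\theta r$ with $1\leq\theta\leq1+\delta$. By (\ref{scaling}) the stable bundle $F^{[N]}$ has a twist with
$$
c_1=0, \qquad c_2=\theta^2p, \qquad c_3=\theta^3\rho(F)\,p^{3/2}.
$$
For this twist $|c_2-p|\leq3\delta p\leq\varepsilon p$, and
$$
|c_3-q|\leq\big(\theta^3|\rho(F)-\rho|+(\theta^3-1)\rho\big)\,p^{3/2}\leq\big(8\delta(1+\rho)+7\delta\rho\big)\,p^{3/2}\leq\varepsilon\,(q+p^{3/2}).
$$

(c) The set lies in the half-plane by the Bogomolov inequality. Conversely, let $p>0$, $q\in\mathbb{R}$ and $\varepsilon>0$. For large $N$ the pair $(N^2p,N^3q)$ satisfies the hypotheses of (b). Since $\varepsilon$ is arbitrary, $(p,q)$ belongs to the closure.
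\hfill$\Box$

\vspace{3mm}

For a fixed direction one can prescribe the first two Chern classes exactly, up to scaling, and one can replace $\PP^4$ by any fourfold.

\begin{Theorem}\label{fourfold}
Let $X$ be a smooth connected projective fourfold with an ample divisor $H$. Let $\gamma_1,\gamma_2,\gamma_3$ be rational numbers with $3\gamma_2>\gamma_1^2$, and let $\varepsilon>0$. Then there are a positive integer $N$, a rational number $\gamma_3'$ with $|\gamma_3'-\gamma_3|<\varepsilon$, and an $H$-stable rank-$3$ vector bundle on $X$ whose rational Chern classes are
$$
c_1=N\gamma_1H, \qquad c_2=N^2\gamma_2H^2, \qquad c_3=N^3\gamma_3'H^3 .
$$
\end{Theorem}

\noindent\textit{Proof:} Choose a finite morphism $f:X\to\PP^4$ with $f^*\OO(1)\simeq\OO_X(mH)$ for some $m>0$. First we recall why $f^*F$ is stable for every stable bundle $F$ on $\PP^4$. The bundle $f^*F$ is polystable \cite[Lemma 3.2.3]{HL}, so it is enough to see that it is simple. By Lazarsfeld's theorem \cite[Theorem 6.3.55]{Laz} we have $f_*\OO_X\simeq\OO\oplus W^\vee$ with $W$ ample or zero. Therefore
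$$
\operatorname{End}(f^*F)=\operatorname{End}(F)\oplus\operatorname{Hom}(W,\mathcal{E}nd\,F).
$$
The bundle $\mathcal{E}nd\,F$ is semistable of degree zero \cite[Theorem 3.1.4]{HL}, while every nonzero torsion-free quotient of $W$ has positive degree. So the second summand vanishes.

Let $p_0>0$ and $q_0$ be the numbers obtained from $\gamma_1,\gamma_2,\gamma_3$ by the formulas (\ref{pq}). By Lemma \ref{dense} there are $F\in\mathcal{S}$ and a positive rational number $r$ such that
$$
p(F)=r^2p_0, \qquad |q(F)/r^3-q_0|<\varepsilon .
$$
Using (\ref{scaling}), we may assume that $r$, $r\gamma_1/3$ and $c_1(F)/3$ are integers. After a twist we have $c_1(F)=0$. Put $N=mr$. Then $f^*F\otimes\OO_X\big((N\gamma_1/3)H\big)$ is stable and has the required Chern classes, with $\gamma_3'=\gamma_3+q(F)/r^3-q_0$.
\hfill$\Box$

\vspace{3mm}

Theorem \ref{main}(c) implies that the pairs $(p(E),q(E))$ of stable rank-3 bundles on $\PP^4$ satisfy no closed homogeneous condition other than the consequences of $p\geq0$. Moreover, let $\Phi(c)$ be the largest value of $|c_3|$ among stable rank-3 bundles on $\PP^4$ with $c_1=0$ and $c_2\leq c$. Then Theorem \ref{main}(a) and (\ref{known}) give
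$$
\frac16\ \leq\ \liminf_{c\to\infty}\frac{\Phi(c)}{c^2}\ \leq\ \limsup_{c\to\infty}\frac{\Phi(c)}{c^2}\ \leq\ 1 .
$$
We do not know the optimal constant.

Finally, the first member of the series in Theorem \ref{main}(a) is $E(1,1,2,1)(2)$, with Chern classes $(0,5,-6)$. It comes from the elementary transform of $\OO^{2}\oplus\OO(-1)^{2}$ along the double hyperplane $z_0^2=0$ defined by
$$
\sigma=\big(z_1^3,\ z_2^3,\ z_1^2z_3^2-z_1z_2z_3z_4+z_2^2z_4^2\big), \qquad \tau=\big(z_3^3,\ z_4^3,\ -z_1z_3-z_2z_4\big).
$$
The next members have Chern classes $(0,17,-54)$ and $(0,29,-150)$.

\end{document}
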